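\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\esc}{\varepsilon}

\title{Classifying one-dimensional random walks in random environment\\ with unbounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A recurrence criterion and a law of large numbers are proved for random walks on $\Z$ in a stationary ergodic environment whose jumps have exponential tails.
In an i.i.d.\ environment a recurrent walk is shown to be either a martingale or localised at Sinai's scale $(\log t)^2$, which removes the assumption of bounded jumps from the theorem of Bolthausen and Goldsheid.
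A problem of Comets and Popov on ballisticity under polynomial tails is also answered, and the zero--one law for ergodic environments is shown to fail under stretched exponential tails.
\end{abstract}

\section{Introduction}

Random walk in random environment is a basic model of transport in a disordered medium.
An \textit{environment} is a sequence $\omega=(\omega_x)_{x\in\Z}$ of probability measures on $\Z$.
It determines a Markov chain $(X_t)$ with transition probabilities $p(x,y)=\omega_x(y-x)$, whose law from the starting point $x$ is written $P_x$.
The environment is drawn from a law $\PP$, always assumed stationary and ergodic for the shift $(\theta\omega)_x=\omega_{x+1}$.
Unless stated otherwise the walk starts at $0$, and probabilistic statements refer to the joint law of the environment and the walk.
Write $T_A=\inf\{t\geq0:X_t\in A\}$ and $T_A^+=\inf\{t\geq1:X_t\in A\}$, and set
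$$
F(x,y)=P_x(T_y<\infty),\qquad G(x,y)=\sum_{t\geq0}P_x(X_t=y),\qquad d=\sum_zz\,\omega_0(z).
$$
For nearest neighbour walks Solomon \cite{solomon} and Sinai \cite{sinai} proved the following:
\begin{thm}
Let $\PP$ be i.i.d., with $\omega_0$ supported on $\{-1,1\}$ and $\omega_0(\pm1)$ bounded away from $0$.
Then $X_t/t$ converges almost surely to a constant, and the walk is recurrent exactly when $\EE\log(\omega_0(-1)/\omega_0(1))=0$.
If the walk is recurrent and $\PP(d\neq0)>0$, there is a sequence $b_t(\omega)$, convergent in law, such that
\begin{equation}\label{sinai}
\frac{X_t}{(\log t)^2}-b_t(\omega)\rightarrow0\quad\text{in probability.}
\end{equation}
\end{thm}
The limit law of $b_t$ was computed by Kesten \cite{kesten} and by Golosov.
Sinai asked whether this behaviour persists in other models.
Once longer jumps are allowed the chain need not be reversible, and hitting probabilities have no explicit formula.
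For bounded jumps Key \cite{key} found a recurrence criterion in terms of Lyapunov exponents, later extended to strips in \cite{bg1}.
Br\'emont \cite{bremont} characterised positive speed, and Letchikov \cite{letchikov} obtained \eqref{sinai} under restrictive assumptions.
Sinai's question for bounded jumps was settled by Bolthausen and Goldsheid \cite{bg2}:
\begin{thm}
Let $\PP$ be i.i.d., with $\omega_0$ supported on $[-m,m]$ and with $\omega_0(\pm1)$ and $\omega_0(\pm m)$ bounded away from $0$.
Suppose that the walk is recurrent.
If $\PP(d\neq0)>0$ then \eqref{sinai} holds for a sequence $b_t$ that converges in law.
Otherwise the walk is a martingale and satisfies the central limit theorem.
\end{thm}

Much less is known for non-reversible walks with unbounded jumps.
Andjel \cite{andjel} proved a zero--one law under uniform exponential tails, and deduced recurrence when the law of the environment is symmetric.
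Comets and Popov \cite{cp} proved a law of large numbers with positive speed when $\omega_0(1)$ is bounded below, the jump tails are uniformly $O(|z|^{-a})$ for some $a>1$, and a uniform transience condition (D) holds.
That condition excludes deep traps: it implies that $X_t\rightarrow+\infty$ and that $G(0,0)$ is bounded by a constant.
They posed the problem of weakening it.
Wang \cite{wang} did so when $\omega_0(z)=O(|z|^{-3-\delta})$, assuming instead that the hitting time of the positive half-line has finite mean.
None of these results gives a criterion for recurrence or describes the motion of a recurrent walk.

The hypotheses used here concern a single quantity, which controls both tails and ellipticity.
Fix $\alpha>0$ and let
$$
\xi(x)=\log\frac{\sum_ze^{\alpha|z|}\omega_x(z)}{\omega_x(1)\,\omega_x(-1)},
$$
so that
\begin{equation}\label{xi}
p(x,x+1)\,p(x,x-1)\geq e^{-\xi(x)}\quad\text{and}\quad\sum_ye^{\alpha|y-x|}p(x,y)\leq e^{\xi(x)}.
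\end{equation}
Under uniform ellipticity and uniform exponential tails, $\xi$ is bounded for small $\alpha$.
The main result is as follows:
\begin{thm}\label{main}
Suppose that $\EE\xi(0)<\infty$ for some $\alpha>0$.
Then the limits $\gamma_\pm=-\lim_{n\rightarrow\infty}\frac1n\log F(0,\pm n)$ exist and are constant almost surely, and the following hold.
\begin{itemize}
\item[(a)] If $\gamma_+=\gamma_-=0$ the walk is recurrent.
Otherwise exactly one of them is positive, and almost surely $X_t\rightarrow+\infty$ if $\gamma_->0$ and $X_t\rightarrow-\infty$ if $\gamma_+>0$.
\item[(b)] $X_t/t$ converges almost surely to a finite constant.
\end{itemize}
Suppose in addition that $\PP$ is i.i.d.\ and that $\xi(0)$ has moments of all orders.
\begin{itemize}
\item[(c)] If the walk is recurrent and $\PP(d\neq0)>0$, there are $\sigma>0$ and functions $b_t(\omega)$ such that \eqref{sinai} holds and $\sigma^2b_t$ converges in law to the Kesten--Golosov distribution.
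\item[(d)] If $d=0$ almost surely then the walk is recurrent.
If also $\omega_0(0)$ is bounded away from $1$, then in almost every environment $(n^{-1/2}X_{\lfloor ns\rfloor})_{s\geq0}$ converges in law to a Brownian motion with deterministic positive variance.
\end{itemize}
\end{thm}
The proof of (b) also answers the problem of Comets and Popov.
Under their assumptions on tails and ellipticity, the next theorem replaces (D) by transience to the right together with $\EE G(0,0)<\infty$.
\begin{thm}\label{ballistic}
Suppose that $\omega_0(1)>0$ and $X_t\rightarrow+\infty$ almost surely, and that
$$
\EE\Big[G(0,0)\Big(1+\sum_{z>0}z\,\omega_0(z)\Big)\Big]<\infty.
$$
Then $X_t/t$ converges almost surely to a constant in $(0,\infty)$.
\end{thm}

The proofs for bounded jumps rely on products of matrices whose size depends on the range of the walk, and in \cite{bg2} on uniform contraction of such products.
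With exponential tails there is an obstruction to uniform estimates.
Where the environment pushes the walk in one direction at a rate exceeding $\alpha$, the cheapest way back may be a single long jump that ignores everything in between.
The approach taken here uses ergodic theorems to show that such stretches are rare when $\gamma_+=\gamma_-=0$.
A positive fraction of the sites then contract the oscillation of harmonic functions.
The role of Sinai's potential is played by the logarithm of the invariant measure, and the contraction shows that its increments depend only weakly on distant sites.
Positivity of its variance comes from a rigidity argument: otherwise one nonconstant function would remain harmonic after resampling any site, and this forces $d=0$.

In the i.i.d.\ setting, with holding probabilities bounded away from $1$, Theorem \ref{main} leaves exactly three possibilities:
\begin{itemize}
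\item the walk is transient, with a deterministic direction and speed;
\item the walk is recurrent and is localised at a distance of order $(\log t)^2$;
\item the walk is a martingale, and is recurrent and diffusive.
\end{itemize}
For instance, a law invariant under reflection has $\gamma_+=\gamma_-$, so it falls in the second case unless $d=0$ almost surely.
In the appendix it is shown that (a) fails for ergodic environments with tails $e^{-|z|^\beta}$, for every $\beta<1$.
That example is not i.i.d., and the question of how far the tail condition can be relaxed in (c) is not addressed.

\section{The invariant measure}

In this section and the next, $\omega$ is a fixed recurrent environment with every $\xi(x)$ finite.
The chain is irreducible by \eqref{xi}.
Write $p\phi(x)=\sum_yp(x,y)\phi(y)$, and call $\phi$ \textit{harmonic} at $x$ if $p\phi(x)=\phi(x)$.
By recurrence, a bounded function that is harmonic everywhere is constant.
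For integers $x$ and $y$, the notation $[x,y]$ means the integer interval with these endpoints, taken in either order.
Every statement has a mirror image under reflection of $\Z$, and these are used freely.
\begin{defn}
Let $\pi$ be the invariant measure with $\pi(0)=1$.
The potential is $V=-\log\pi$.
Write $G_A(x,y)$ for the expected number of visits to $y$ before $T_A$ under $P_x$.
For $x\neq y$ set
$$
\esc(x,y)=P_x(T_y<T_x^+)=\frac1{G_y(x,x)},\qquad R(x,y)=\frac1{\pi(x)\esc(x,y)},
$$
and let $\esc(x,x)=1$ and $R(x,x)=0$.
\end{defn}
The expected number of visits to $y\neq x$ during an excursion from $x$ is $\pi(y)/\pi(x)$.
Hence
\begin{equation}\label{excursion}
\frac{\pi(y)}{\pi(x)}=\sum_zp(x,z)G_x(z,y)=\frac{\esc(x,y)}{\esc(y,x)},
\end{equation}
and $R$ is symmetric.
Like the commute time of a finite chain, $R$ serves as a resistance without any need for reversibility:
\begin{lem}\label{resist}
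For all $x,y,z$,
$$
G_x(z,y)\leq\pi(y)R(x,z)\quad\text{and}\quad R(x,z)\leq\sum_{w\in[x,z]}e^{\xi(w)+V(w)}.
$$
\end{lem}
\begin{proof}
Assume $y,z\neq x$, since otherwise $G_x(z,y)=0$.
An excursion from $x$ reaches $z$ with probability $\esc(x,z)$, and from then on visits $y$ on average $G_x(z,y)$ times.
Thus $\esc(x,z)G_x(z,y)\leq\pi(y)/\pi(x)$.
This is the first inequality, and it is an equality when $y=z$.
Splitting the visits to $z$ at time $T_w$ gives $G_x(z,z)\leq G_w(z,z)+G_x(w,z)$, whence $R(x,z)\leq R(w,z)+R(x,w)$.
Finally $R(w,w+1)\leq e^{\xi(w)}/\pi(w)$ by \eqref{xi}.
\end{proof}
\begin{defn}
Set
$$
\Lambda(y,u)=\max\{\xi(u),-\log\esc(u,y),-\log\esc(y,u)\},\qquad K(y)=\sup_ue^{\Lambda(y,u)-\alpha|u-y|/8}.
$$
\end{defn}
By \eqref{excursion}, $|V(u)-V(y)|\leq\Lambda(y,u)$.
When $K(y)$ is small, long jumps over $y$ are unlikely:
\begin{lem}\label{cross}
Let $C_\alpha=\sum_{j\geq1}e^{-3\alpha j/4}$ and $\tau=T_{(-\infty,y]}$.
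For $z>y$ and $r\geq0$, both
$$
P_z(X_\tau\leq y-r)\quad\text{and}\quad\frac1{\pi(y)}\sum_{u>y}\pi(u)\,p(u,(-\infty,y-r])
$$
are at most
$$
\sum_{u>y}\frac{p(u,(-\infty,y-r])}{\esc(u,y)}\leq C_\alpha K(y)^2e^{-\alpha r}.
$$
\end{lem}
\begin{proof}
The expected number of visits to $u$ before $\tau$ is at most $G_y(u,u)=1/\esc(u,y)$.
By \eqref{excursion} the same bound holds for $\pi(u)/\pi(y)$.
Now use $p(u,(-\infty,y-r])\leq e^{\xi(u)-\alpha(u-y+r)}$ and the definition of $K(y)$.
\end{proof}

\section{Contraction estimates for harmonic functions}

\begin{defn}
For $\phi:\Z\rightarrow[0,1]$ let
$$
O_\phi(y)=\sup_{z,z'\geq y}|\phi(z)-\phi(z')|,\qquad\Psi_\phi(y)=\sup_{j\geq0}e^{-\alpha j/2}O_\phi(y-j).
$$
\end{defn}
Both are nonincreasing in $y$ and at most $1$, and
\begin{equation}\label{psirec}
\Psi_\phi(y+1)=\max\{O_\phi(y+1),e^{-\alpha/2}\Psi_\phi(y)\}.
\end{equation}
The weighted quantity $\Psi_\phi$ absorbs the error caused by long jumps.
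\begin{lem}\label{contract}
For every $K_0\geq1$ there are $N\in\mathbb N$ and $\kappa<1$, depending only on $K_0$ and $\alpha$, with the following property.
If $\phi:\Z\rightarrow[0,1]$ is harmonic on $[2,\infty)$, $y>N$ and $K(y)\leq K_0$, then
$$
\Psi_\phi(y+1)\leq\kappa\,\Psi_\phi(y-N).
$$
\end{lem}
\begin{proof}
Choose an integer $r\geq1$ with $C_\alpha K_0^2e^{-\alpha r}\leq\frac12$, and let $N\geq r$.
Start the walk at $z\geq y$ and let $\tau=T_{(-\infty,y]}$.
If $y-r<X_\tau<y$, let $\tau'$ be the first later time at which the walk has either reached $y$ or made a step other than $+1$.
Otherwise let $\tau'=\tau$.
Every site visited before $\tau'$ exceeds $y-r\geq1$, so $\phi(z)=E_z\phi(X_{\tau'})$.

For $w\in[y-r,y]$ we have $e^{\xi(w)}\leq K_0e^{\alpha r/8}$, and $\tau'-\tau\leq r$.
Lemma \ref{cross} and \eqref{xi} therefore give
$$
P_z(X_{\tau'}=y)\geq c_0:=\tfrac12(K_0e^{\alpha r/8})^{-r},\qquad P_z(X_{\tau'}\leq y-j)\leq C_1e^{-\alpha j}\quad(j\geq0),
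$$
where $C_1$ depends only on $K_0$ and $\alpha$.
Given $z,z'\geq y$, couple the two laws of $X_{\tau'}$ so that both positions equal $y$ with probability at least $c_0$.
Splitting according to the smaller of the two positions,
\begin{align*}
|\phi(z)-\phi(z')|&\leq(1-c_0)O_\phi(y-N)+2C_1\sum_{j>N}e^{-\alpha j}O_\phi(y-j)\\
&\leq\Big(1-c_0+2C_1e^{-\alpha N}\sum_{i\geq1}e^{-\alpha i/2}\Big)\Psi_\phi(y-N).
\end{align*}
For large $N$ this shows that $O_\phi(y)\leq(1-\frac12c_0)\Psi_\phi(y-N)$.
By \eqref{psirec} we may take $\kappa=\max\{1-\frac12c_0,e^{-\alpha/2}\}$.
\end{proof}
Small oscillation limits the effect of changing a single site:
\begin{lem}\label{onesite}
Let $\omega'$ be a second recurrent environment with finite $\xi$, differing from $\omega$ only at $n\geq2$, and mark its quantities with primes.
For $\phi(z)=P_z(T_1<T_0)$,
$$
\sup_z|\phi(z)-\phi'(z)|\leq\frac{e^{\xi(n)}+e^{\xi'(n)}}{\esc'(n,0)}\,\Psi_\phi(n).
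$$
\end{lem}
\begin{proof}
The bounded function $\phi-\phi'$ vanishes on $\{0,1\}$.
Off this set $(I-p')(\phi-\phi')=(p-p')\phi$, which is zero except at $n$.
Optional stopping gives
$$
\phi(z)-\phi'(z)=G'_{\{0,1\}}(z,n)\,(p-p')\phi(n).
$$
The first factor is at most $1/\esc'(n,0)$.
Since $|\phi(y)-\phi(n)|\leq e^{\alpha|y-n|/2}\Psi_\phi(n)$ for all $y$, \eqref{xi} bounds the second in absolute value by $(e^{\xi(n)}+e^{\xi'(n)})\Psi_\phi(n)$.
\end{proof}
A Liouville property of homogeneous walks will also be needed.
For a probability measure $\mu$ on $\Z$ write $\mu h(x)=\sum_z\mu(z)h(x+z)$.
\begin{lem}\label{liouville}
Suppose that $\mu$ has an exponential moment, nonzero mean and $\mu(1)>0$.
If $\mu h=h$ and $|h(x)|\leq e^{o(|x|)}$, then $h$ is constant.
\end{lem}
\begin{proof}
The function $\hat\mu(\zeta)=\sum_z\mu(z)\zeta^z$ is analytic near the unit circle.
As $\mu(1)>0$, the only zero of $\hat\mu-1$ on the circle is $\zeta=1$, and it is simple because the mean is nonzero.
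Hence $\zeta-1=k(\zeta)(\hat\mu(\zeta)-1)$ with $k$ analytic near the circle.
The Laurent coefficients of $k$ and $\hat\mu$ decay exponentially, so the shift operator on sequences of subexponential growth may be substituted for $\zeta$.
Applying the resulting identity to $h$ gives $h(x+1)-h(x)=0$.
\end{proof}

\section{Ergodic theorems for the walk}

The environment is now random.
Until Lemma \ref{lln} it is assumed that $\EE\xi(0)<\infty$, so that $\xi(u)=o(|u|)$ almost surely.
Recurrence is a shift invariant event and has probability $0$ or $1$.

The strong Markov property gives $F(x,z)\geq F(x,y)F(y,z)$, and $F(x,x\pm1)\geq e^{-\xi(x)}$.
Kingman's theorem \cite{kingman}, applied both to $\theta$ and to $\theta^{-1}$, shows that almost surely, for every $y$,
\begin{equation}\label{king}
-\tfrac1n\log F(y,y\pm n)\rightarrow\gamma_\pm\quad\text{and}\quad-\tfrac1n\log F(y\mp n,y)\rightarrow\gamma_\pm.
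\end{equation}
The two limits agree because each equals $\inf_n\frac1n\EE[-\log F(0,\pm n)]$.
Exponents of this kind were studied by Zerner \cite{zerner}.
\begin{lem}\label{tempered}
If the walk is transient then $\log G(u,u)=o(|u|)$ almost surely.
\end{lem}
\begin{proof}
We have $G(x,x)\geq p(x,y)G(y,y)p(y,x)$, so $|\log G(1,1)-\log G(0,0)|\leq\xi(0)+\xi(1)$.
By Birkhoff's theorem $|u|^{-1}\log G(u,u)$ converges almost surely as $u\rightarrow\pm\infty$.
By stationarity it tends to $0$ in probability.
\end{proof}
The next proof reverses the supermultiplicativity of $F$, in the manner of Ancona's inequality \cite{ancona}.
\begin{lem}\label{criterion}
If $\gamma_+=\gamma_-=0$ then the walk is recurrent.
\end{lem}
\begin{proof}
Suppose that it is transient.
Since $p(u,w)\leq e^{\xi(u)-\alpha|w-u|}$, Lemma \ref{tempered} and \eqref{king} show that almost surely
$$
A_+(y)=\sum_{u<y\leq w}\frac{G(u,u)\,p(u,w)}{F(u,y)F(y,w)}<\infty.
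$$
Let $x<y<z$.
We have $G(x,u)=F(x,u)G(u,u)\leq F(x,y)G(u,u)/F(u,y)$ and $F(w,z)\leq F(y,z)/F(y,w)$.
Decomposing at the first jump into $[y,\infty)$,
$$
F(x,z)\leq\sum_{u<y\leq w}G(x,u)p(u,w)F(w,z)\leq A_+(y)F(x,y)F(y,z).
$$
Let $A_-$ be the mirror image of $A_+$, put $A=A_+A_-$, and write $\rho(x,y)=F(x,y)F(y,x)$.
Then
\begin{equation}\label{ancona}
\rho(x,z)\leq A(y)\rho(x,y)\rho(y,z).
\end{equation}

Now $\rho(0,n)$ is the probability of visiting $n$ and afterwards $0$.
Only finitely many sites are visited before the last visit to $0$, so $\rho(0,n)\rightarrow0$.
Hence there are constants $A_0\geq1$ and $M\in\mathbb N$ for which the event
$$
\mathcal E=\Big\{A(0)\leq A_0,\ \sup_{n\geq M}\rho(0,n)\leq\frac1{2A_0}\Big\}
$$
has positive probability.
List the $y\geq0$ with $\theta^y\omega\in\mathcal E$ in increasing order, and let $y_0<y_1<\cdots$ consist of every $M$th term.
Then $y_j/j\rightarrow M/\PP(\mathcal E)$, while \eqref{ancona} gives $\rho(y_0,y_j)\leq2^{-j}$.
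By \eqref{king} this forces $\gamma_++\gamma_->0$, a contradiction.
\end{proof}
In the recurrent case, escape probabilities are controlled by ergodic sums of a local function with small mean.
\begin{lem}\label{escape}
Suppose that the walk is recurrent, and let $\delta>0$.
There are a constant $C$ and a function $f\geq0$ of finitely many coordinates, bounded by a finite sum of variables $\xi(x)$, such that $\EE f<\delta$ and
$$
\Lambda(y,u)\leq C+\sum_{w\in[u,y]}f\circ\theta^w\quad\text{for all }u,y.
$$
In particular, almost surely $\Lambda(y,u)=o(|u|)$ and $K(y)<\infty$ for every $y$.
\end{lem}
\begin{proof}
For $J=[-\ell,\ell]$ set
$$
f_1=-\log P_0(T_1<T_{J^c})-\log P_0(T_{-1}<T_{J^c}),\qquad f_2=\Big(\sum_{w\in J}\xi(w)-C\Big)^+.
$$
Then $0\leq f_1\leq\xi(0)$, and $f_1\rightarrow0$ as $\ell\rightarrow\infty$ by recurrence.
Choose first $\ell$ and then $C$ so that $f=f_1+f_2$ has mean less than $\delta$.
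Clearly $\xi(u)\leq C+f_2\circ\theta^u$.

Let $u<y$ and $I=[u-\ell,y+\ell]$.
Visiting $u+1,\dots,y$ in turn gives the first inequality in
$$
\exp\Big(-\sum_{w\in[u,y]}f_1\circ\theta^w\Big)\leq P_u(T_y<T_{I^c})\leq G_{I^c}(u,u)\,\esc(u,y),
$$
and decomposing into excursions from $u$ gives the second.
The walk can leave $I$ by taking $\ell+1$ unit steps to the left, so $G_{I^c}(u,u)\leq\exp(C+f_2\circ\theta^u)$.
This bounds $-\log\esc(u,y)$ as required, and the case $u>y$ is symmetric.
The final claim follows from Birkhoff's theorem, since $\delta$ is arbitrary.
\end{proof}
The law of large numbers comes from following the successive records of the walk.
As in \cite{cp}, the essential point is that the walk has a fair chance of hitting a prescribed site exactly.
The stationary structure is obtained by a mass transport argument of the kind used in \cite{bhk}.
No assumption on $\xi$ is made in this lemma.
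\begin{lem}\label{lln}
Suppose that almost surely $\omega_0(1)>0$, $\sup_tX_t=+\infty$ and
\begin{equation}\label{tight}
\sum_{u<0}G_{[0,\infty)}(u,u)\,p(u,[0,\infty))<\infty.
\end{equation}
Then $t^{-1}\max_{j\leq t}X_j$ converges almost surely to a constant $v\in[0,\infty)$.
If the walk is recurrent then $v=0$.
If $X_t\rightarrow+\infty$ almost surely, then $X_t/t\rightarrow v$ and $v\geq1/\EE G(0,0)$.
\end{lem}
\begin{proof}
Given $\omega$, let $(\Gamma_x)_{x\in\Z}$ be independent paths, where $\Gamma_x$ is the walk from $x$ stopped when it first exceeds $x$.
Write $s(x)$ for its endpoint and $|\Gamma_x|$ for its duration.
The pair $(\omega,\Gamma)$ is a factor of the product of $\PP$ with an i.i.d.\ sequence, so its law, still denoted $\PP$, is stationary and ergodic.
Concatenating the paths along the orbit $\mathcal O(x)=\{x,s(x),s^2(x),\dots\}$ produces the walk from $x$.

By \eqref{tight} there are $r\in\mathbb N$ and $c>0$ such that, with positive probability,
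$$
\sum_{u<0}G_{[0,\infty)}(u,u)\,p(u,(r,\infty))\leq\tfrac12\quad\text{and}\quad\prod_{w=0}^{r-1}p(w,w+1)\geq2c.
$$
In such an environment the walk from any $x\leq0$ enters $[0,\infty)$ inside $[0,r]$, and then climbs to $r$ by unit steps, with probability at least $c$.
By ergodicity there are almost surely arbitrarily large $y$ with
\begin{equation}\label{hit}
\PP(y\in\mathcal O(x)\mid\omega)\geq c\quad\text{for all }x\leq y-r.
\end{equation}
It follows that any two orbits merge.
Indeed, reveal them by always advancing the one that is behind.
Until they meet they use different paths, and so evolve as independent orbits would.
By \eqref{hit}, two independent orbits meet with probability at least $c^2$ from any pair of positions, and L\'evy's zero--one law shows that they meet almost surely.

Let $S$ be the set of sites that lie in $\mathcal O(x)$ for infinitely many $x$.
Then $s(S)\subseteq S$, and $\PP(0\in S)>0$ by \eqref{hit} and Fatou's lemma.
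By stationarity $\EE|s^{-1}(0)|=1$.
Thus all preimage sets are finite, and every point of $S$ has a preimage in $S$.
Stationarity also gives $\EE|s^{-1}(0)\cap S|=\PP(0\in S)$, so this preimage is unique and $s$ is a bijection of $S$.
As orbits merge, $S\cap[x,\infty)=\mathcal O(x)$ for each $x\in S$, and $\mathcal O(0)$ agrees with $S$ from some point on.
Birkhoff's theorem now gives
$$
\frac{T_{[n,\infty)}}n=\frac1n\sum_{x\in\mathcal O(0),\,x<n}|\Gamma_x|\rightarrow\bar\tau:=\EE\big[|\Gamma_0|\,1_{\{0\in S\}}\big]\in(0,\infty],
$$
which is the first claim with $v=1/\bar\tau$.
By stationarity, $\bar\tau$ is also the expected total number of steps taken from $0$ by the paths $\Gamma_x$ with $x\in S$.
This number is infinite if the walk is recurrent.

Suppose that $X_t\rightarrow+\infty$.
Let $m(n)$ be the largest $x\in S$ for which $\Gamma_x$ visits $(-\infty,n]$.
Then $m$ is nondecreasing and $m(n)-n$ is stationary.
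So $m(n)/n$ converges almost surely by Birkhoff's theorem, and the limit is $1$ because this is the limit in probability.
For every $\delta>0$ it follows that $\Gamma_x$ stays above $(1-\delta)x$ for all large $x\in S$.
Hence $X_t/\max_{j\leq t}X_j\rightarrow1$.
Finally, $T_{[n,\infty)}$ is at most the time spent below $0$, which is finite, plus the time spent in $[0,n-1]$, whose mean is at most $n\EE G(0,0)$.
Fatou's lemma gives $\bar\tau\leq\EE G(0,0)$.
\end{proof}

\section{Fluctuations of the potential}

In this section $\PP$ is i.i.d., $\xi(0)$ has moments of all orders, and the walk is recurrent.
Events indexed by $n$ are called \textit{very likely} if their probability is $1-O(n^{-k})$ for every $k$.
\begin{lem}\label{good}
The following hold:
\begin{itemize}
\item for every $\delta>0$ it is very likely that $\Lambda(0,n)\leq\delta n$;
\item $\log K(0)$ has moments of all orders;
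\item for some $K_0$ it is very likely that $K(y)\leq K_0$ for at least half of the sites $y\in[1,n]$.
\end{itemize}
\end{lem}
\begin{proof}
Given $\delta$, take $f$ and $C$ from Lemma \ref{escape}.
An ergodic sum of $f$ splits into a bounded number of sums of i.i.d.\ variables with moments of all orders.
By the Marcinkiewicz--Zygmund inequality it is therefore very likely that
\begin{equation}\label{sums}
\sum_{|w|\leq m}f\circ\theta^w\leq3\delta m\quad\text{for all }m\geq n.
\end{equation}
On this event $\Lambda(0,u)\leq C+3\delta\max\{n,|u|\}$ for all $u$.
Since $\delta$ is arbitrary, the first claim follows.
Now fix $\delta=\alpha/200$.
Then \eqref{sums} implies $0\leq\log K(0)\leq C+3\delta n$, which gives the second claim.

Call an interval $I$ heavy if $\sum_{w\in I}f\circ\theta^w>\alpha|I|/8$.
A site in no heavy interval has $K(y)\leq K_0:=e^{C+\alpha/8}$.
Assume \eqref{sums}.
An interval of cardinality $m\geq n$ that meets $[1,n]$ lies in $[-2m,2m]$, and it is not heavy because $6\delta<\alpha/8$.
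So all heavy intervals meeting $[1,n]$ lie in $[-2n,2n]$.
Their union is covered by a subfamily in which each point occurs at most twice, and hence has cardinality at most $(16/\alpha)6\delta n<n/2$.
\end{proof}
Write $U=V(1)$.
By uniqueness of the invariant measure and \eqref{excursion},
$$
V(n+1)-V(n)=U\circ\theta^n,\qquad U=\log\frac{\esc(1,0)}{\esc(0,1)},\qquad|U|\leq\xi(0)+\xi(1).
$$
Since $|V(n)|\leq\Lambda(0,n)=o(n)$, we have $\EE U=0$.
For a function $g$ of the environment, let $g^{(j)}$ be its value after $\omega_j$ is replaced by an independent copy.
The next lemma bounds the dependence coefficients of $U$ in the sense of Wu \cite{wu}.
\begin{lem}\label{influence}
For every $k$, $\Vert U-U^{(j)}\Vert_2=O(|j|^{-k})$ as $|j|\rightarrow\infty$.
\end{lem}
\begin{proof}
Using the reflection $z\mapsto1-z$, it suffices to treat $j=n\geq2$.
Let $\omega'$ be the resampled environment, which also has law $\PP$, and let $\phi(z)=P_z(T_1<T_0)$.
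Take $K_0$ from Lemma \ref{good} and $N$ from Lemma \ref{contract}.
It is very likely that $(N,n)$ contains at least $n/(2N+2)-1$ sites with $K(y)\leq K_0$ at mutual distances greater than $N$.
Applying Lemma \ref{contract} at each of them, there is a constant $c>0$ such that $\Psi_\phi(n)\leq e^{-cn}$ is very likely.

It is also very likely that $\xi(0),\xi(1),\xi(n),\xi'(n)$ and $-\log\esc'(n,0)$ are all at most $cn/5$.
Lemma \ref{onesite} then gives $\sup|\phi-\phi'|\leq2e^{-3cn/5}$.
Now $\esc(0,1)=p\phi(0)$ and $\esc(1,0)=1-p\phi(1)$, and in both environments these numbers are at least $e^{-cn/5}$.
So $|U-U^{(n)}|\leq4e^{-2cn/5}$ on a very likely event.
On its complement use H\"older's inequality and $U\in L^4$.
\end{proof}
The martingale invariance principle \cite[Chapter 4]{hh} is used in the following form.
Suppose that the Ces\`aro averages of the conditional variances of a square integrable martingale converge in probability to a constant $\sigma^2$, and that the conditional Lindeberg condition holds.
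Then the diffusively rescaled martingale converges in law to a Brownian motion of variance $\sigma^2$.
By Birkhoff's theorem this applies to stationary ergodic square integrable martingale differences.
\begin{lem}\label{clt}
There is a $\sigma\geq0$ such that, as $L\rightarrow\infty$, the linearly interpolated functions $s\mapsto V(L^2s)/L$ converge in law, locally uniformly on $\mathbb R$, to $\sigma$ times a two-sided standard Brownian motion.
If $\sigma=0$ then $V(n)=g\circ\theta^n-g$ for some $g\in L^2$ and all $n\in\Z$.
\end{lem}
\begin{proof}
We use Gordin's decomposition \cite{gordin}.
Let $\mathcal F_j$ be generated by $(\omega_x)_{x\leq j}$ and put
$$
U_j=\EE[U\mid\mathcal F_j]-\EE[U\mid\mathcal F_{j-1}]=\EE[U-U^{(j)}\mid\mathcal F_j].
$$
Then $U=\sum_jU_j$, and $\sum_j|j|\,\Vert U_j\Vert_2<\infty$ by Lemma \ref{influence}.
The function $D=\sum_jU_j\circ\theta^{-j}$ is $\mathcal F_0$-measurable with $\EE[D\mid\mathcal F_{-1}]=0$.
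Telescoping gives $U_j-U_j\circ\theta^{-j}=g_j\circ\theta-g_j$ with $\Vert g_j\Vert_2\leq|j|\,\Vert U_j\Vert_2$.
Thus
$$
U=D+g\circ\theta-g,\qquad g=\sum_jg_j\in L^2.
$$
Set $\sigma=\Vert D\Vert_2$.
Since $\max_{|i|\leq n}|g\circ\theta^i|=o(\sqrt n)$ almost surely, the martingale invariance principle gives convergence on $[0,\infty)$.
Stationarity of the increments extends it to $\mathbb R$.
\end{proof}
\begin{lem}\label{positive}
If $\PP(d\neq0)>0$ then $\sigma>0$.
\end{lem}
\begin{proof}
Suppose that $\sigma=0$, so that $V(m)-V(-m)=g\circ\theta^m-g\circ\theta^{-m}$.
Approximating $g$ by functions of finitely many coordinates shows that $\Vert g-g^{(j)}\Vert_2\rightarrow0$ as $|j|\rightarrow\infty$.
Let $\mu$ be a copy of $\omega_0$ independent of $\omega$, and let $\pi^x$ be the invariant measure of the environment obtained by replacing $\omega_x$ with $\mu$.
For each $x$ it follows that
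\begin{equation}\label{ratio}
\frac{\pi^x(m)/\pi(m)}{\pi^x(-m)/\pi(-m)}\rightarrow1
\end{equation}
in probability as $m\rightarrow\infty$.
Along a subsequence this holds almost surely for all $x$.
Fix a pair $(\omega,\mu)$ for which it does, for which all these environments are recurrent, for which $\Lambda(x,z)=o(|z|)$ for all $x$, and for which $\mu$ satisfies the hypotheses of Lemma \ref{liouville}.
Such pairs have positive probability.

For $y\neq x$ define the bounded function $H_{x,y}(z)=G_x(z,y)/\pi(y)$.
Lemma \ref{resist} and \eqref{excursion} give
\begin{equation}\label{H}
0\leq H_{x,y}(z)\leq R(x,z),\qquad(I-p)H_{x,y}=\frac{1_{\{y\}}}{\pi(y)}-\frac{1_{\{x\}}}{\pi(x)}.
\end{equation}
The function $G_x$ does not depend on $\omega_x$.
Applying \eqref{excursion} in the modified environment therefore gives
\begin{equation}\label{muH}
\mu H_{x,y}(x)=\frac{\pi^x(y)}{\pi^x(x)\pi(y)}.
\end{equation}
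Pass to a further subsequence along which $H_{x,\pm m}$ converges pointwise to a function $H_x^\pm$, for every $x$.
The bound $R(x,z)$ is subexponential in $z$, so dominated convergence applies to sums against $p$ and $\mu$.
From \eqref{ratio}, \eqref{H} and \eqref{muH},
$$
H_x^\pm(x)=0,\qquad(I-p)H_x^\pm=-\frac{1_{\{x\}}}{\pi(x)},\qquad\mu H_x^+(x)=\mu H_x^-(x).
$$

Set $h=H_0^+-H_0^-$.
By \eqref{H}, the functions $H_{x,m}-H_{x,-m}$ and $H_{0,m}-H_{0,-m}$ differ by a bounded harmonic function, which is constant.
In the limit, $H_x^+-H_x^-=h-h(x)$.
Thus $\mu h(x)=h(x)$ for every $x$.
By Lemma \ref{liouville} $h$ is constant, and since $h(0)=0$ we have $H_0^+=H_0^-$.

The function $H_{0,-m}$ is bounded and is harmonic on $[1,\infty)$.
For $z>0$ and $\tau=T_{(-\infty,0]}$, Lemma \ref{cross} gives
$$
H_{0,-m}(z)=E_zH_{0,-m}(X_\tau)\leq E_zR(0,X_\tau)\leq C_\alpha K(0)^3\sum_{r\geq1}e^{-7\alpha r/8}.
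$$
Hence $H_0^-$ is bounded on the positive half-line.
Likewise $H_0^+$ is bounded on the negative half-line.
So $H_0^+=H_0^-$ is bounded, is harmonic off $0$ and vanishes at $0$.
By recurrence it vanishes identically, which contradicts $pH_0^+(0)=1$.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
The limits $\gamma_\pm$ exist by \eqref{king}.

\medskip\noindent\textit{Part (a).}
Lemma \ref{criterion} covers the case $\gamma_+=\gamma_-=0$.
If $\gamma_->0$ then $\sum_{n\geq1}F(0,-n)<\infty$.
The walk is then transient and visits only finitely many negative sites, so $X_t\rightarrow+\infty$.
The case $\gamma_+>0$ is symmetric, and the two conclusions exclude each other.

\medskip\noindent\textit{Part (b).}
If $X_t\rightarrow+\infty$, then \eqref{tight} follows from \eqref{xi} and Lemma \ref{tempered}, and Lemma \ref{lln} applies.
The case $X_t\rightarrow-\infty$ is symmetric.
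If the walk is recurrent, then \eqref{tight} and its mirror image follow from Lemmas \ref{cross} and \ref{escape}.
By Lemma \ref{lln} the running maximum and minimum are both $o(t)$.

\medskip\noindent\textit{Part (c).}
The valley argument of Sinai and Golosov \cite{sinai,golosov,zeitouni} is followed, with Lemmas \ref{resist} and \ref{cross} in place of the nearest neighbour formulas.
Put $L=\log t$.
By Lemma \ref{good}, $L^{-1/2}\max_{|y|\leq L^3}\log K(y)\rightarrow0$ in probability.
By Lemmas \ref{clt} and \ref{positive} and Skorokhod's representation theorem, one probability space carries an environment of law $\PP$ for each $t$, and a two-sided Brownian motion $B$ of variance $\sigma^2>0$, such that almost surely
$$
V(L^2\,\cdot\,)/L\rightarrow B\ \text{ locally uniformly},\qquad\max_{|y|\leq L^3}K(y)\leq e^{\sqrt L}\ \text{ for large }t.
$$

Let $\bar a<0<\bar c$ be the consecutive $1$-maxima of $B$ surrounding $0$, in the sense of Neveu and Pitman \cite{np}, and let $\bar b$ be the $1$-minimum between them.
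Almost surely these have the following standard properties:
\begin{itemize}
\item $\bar b\neq0$ is the unique minimiser of $B$ on $[\bar a,\bar c]$, while $\bar a$ and $\bar c$ are the unique maximisers on $[\bar a,\bar b]$ and $[\bar b,\bar c]$ respectively;
\item $B(\bar a)-B(\bar b)>1$ and $B(\bar c)-B(\bar b)>1$;
\item $B(w)-B(u)<1$ whenever $u\in[\bar a,\bar c]$ and $w$ lies between $u$ and $\bar b$.
\end{itemize}
The point $\bar b$ is the bottom of Sinai's valley.
By Brownian scaling, $\sigma^2\bar b$ has the Kesten--Golosov distribution \cite{kesten}.

Fix such a realisation, assume by symmetry that $\bar b>0$, and let $\delta>0$.
Let $a,b,c$ be the integer parts of $L^2\bar a,L^2\bar b,L^2\bar c$.
By compactness and uniform convergence there is an $\eta>0$ such that, for all large $t$,
\begin{gather}
\min\{V(a),V(c)\}\geq V(b)+(1+\eta)L,\qquad V(a)\geq\max_{[0,b]}V+\eta L,\label{v1}\\
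V(w)-V(u)\leq(1-\eta)L\quad\text{for }u\in[a,c],\ w\in[u,b],\label{v2}\\
V(u)\geq V(b)+\eta L\quad\text{for }u\in[a,c],\ |u-b|\geq\delta L^2.\label{v3}
\end{gather}
Write $\tau_a=T_{(-\infty,a]}$ and $\tau_c=T_{[c,\infty)}$.
Lemma \ref{cross} bounds the fluxes across the walls of the valley:
$$
\Phi_a:=\sum_{u>a}\pi(u)p(u,(-\infty,a])\leq t^{o(1)}\pi(a),\qquad\Phi_c:=\sum_{u<c}\pi(u)p(u,[c,\infty))\leq t^{o(1)}\pi(c).
$$
For $a<z<c$, Lemma \ref{resist} and the bound $e^{\xi(w)}\leq K(w)$ give
\begin{equation}\label{exit}
P_z(\tau_a<T_b)\leq R(b,z)\Phi_a,\qquad P_z(\tau_c<T_b)\leq R(b,z)\Phi_c,\qquad R(b,z)\leq t^{o(1)}\max_{[b,z]}e^V,
\end{equation}
uniformly in $z$.

First we show that the walk reaches $b$ by time $t$.
By \eqref{v1} and \eqref{exit}, $P_0(\tau_a<T_b)\leq t^{-\eta+o(1)}$.
The walk may jump over $b$, but by Lemma \ref{cross} it enters $[b,\infty)$ at a site $z\leq b+L^{2/3}$ with probability tending to $1$.
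For such $z$ and $w\in[b,z]$ we have $|V(w)-V(b)|\leq\Lambda(b,w)=o(L)$.
Hence $P_z(\tau_c<T_b)\leq t^{-1-\eta+o(1)}$, and so $P_0(\tau_c<T_b)\rightarrow0$.
Moreover, by \eqref{v2} and \eqref{exit},
$$
E_0\min\{T_b,\tau_a,\tau_c\}\leq\sum_{a<u<c}G_b(u,u)=\sum_{a<u<c}\pi(u)R(b,u)\leq t^{1-\eta+o(1)}.
$$
Together these estimates give $P_0(T_b\leq t)\rightarrow1$.

Next we show that the walk from $b$ is near $b$ at any given time $j\leq t$.
Invariance of $\pi$ gives $P_b(X_j=u)\leq\pi(u)/\pi(b)$.
By \eqref{v1},
$$
P_b(\min\{\tau_a,\tau_c\}\leq t)\leq t\,\frac{\Phi_a+\Phi_c}{\pi(b)}\leq t^{-\eta+o(1)}.
$$
By \eqref{v3} it follows that
$$
\max_{j\leq t}P_b(|X_j-b|\geq\delta L^2)\leq t^{-\eta+o(1)}+(c-a)t^{-\eta}\rightarrow0.
$$
The strong Markov property at $T_b$ now shows that $P_0(|X_t/L^2-\bar b|>2\delta)\rightarrow0$ for every $\delta>0$.

Define $b_t(\omega)$ to be the least median of $X_t/L^2$ under $P_0$.
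On the space just constructed, almost surely $b_t\rightarrow\bar b$ and $P_0(|X_t/L^2-b_t|>\delta)\rightarrow0$ for every $\delta>0$.
Each of the environments has law $\PP$, so (c) follows.

\medskip\noindent\textit{Part (d).}
If $d=0$ then $X$ is a local martingale under $P_0$.
Were $\gamma_-$ positive, we would have $E_0\sup_tX_t^-\leq\sum_{n\geq1}nF(0,-n)<\infty$.
Then $X_t$ would converge to a finite limit, contradicting (a).
Similarly $\gamma_+=0$, so the walk is recurrent.

For the invariance principle we use the environment seen from the walk, as in \cite{lawler}.
Set
$$
k(u,y)=E_u|X_1-y|-|u-y|,\qquad Q(y)=\sum_u\pi(u)k(u,y).
$$
Since $d=0$, the number $k(u,y)$ equals $2E_u(y-X_1)^+$ for $u\geq y$ and $2E_u(X_1-y)^+$ for $u\leq y$.
Thus $0\leq k(u,y)\leq2\alpha^{-1}e^{\xi(u)-\alpha|u-y|}$, and $Q(y)$ is finite because $K(y)$ is.
Also $k(y,y)\geq1-\omega_y(0)>0$.
The second difference of $k(u,\cdot)$ at $y$ is $2p(u,y)-2\cdot1_{\{u=y\}}$, so that of $Q$ vanishes by invariance of $\pi$.
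Being affine and positive, $Q$ is constant.

The function $q(\omega)=\pi(0)/Q(0)$ does not depend on the normalisation of $\pi$, so $q(\theta^y\omega)=\pi(y)/Q(0)$.
Hence $\sum_uq(\theta^u\omega)p(u,0)=q(\omega)$, which says that $q\,d\PP$ is invariant for the chain $(\theta^{X_t}\omega)$.
This measure is finite and equivalent to $\PP$, because $0<q\leq1/(1-\omega_0(0))$.
It is ergodic, since $\omega_0(1)>0$ makes every invariant function shift invariant.
By \eqref{xi}, $\sum_zz^2\omega_0(z)$ is at most a constant times $(1+\xi(0))^2$, and so is integrable.
Apply Birkhoff's theorem for this chain to $\sum_{|z|\geq r}z^2\omega_0(z)$, for each $r\in\mathbb N$.
In almost every environment, the averaged conditional variances converge to a positive deterministic constant and the conditional Lindeberg condition holds.
The martingale invariance principle completes the proof.
\end{proof}
\begin{proof}[Proof of Theorem \ref{ballistic}]
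By stationarity the sum in \eqref{tight} has mean at most $\EE[G(0,0)\sum_{z>0}z\,\omega_0(z)]$, which is finite.
Lemma \ref{lln} gives $X_t/t\rightarrow v$ with $0<1/\EE G(0,0)\leq v<\infty$.
\end{proof}

\appendix
\section*{Appendix: Failure of the zero--one law for heavier tails}

Ergodic counterexamples to the directional zero--one law in higher dimensions use two families of paths leading in opposite directions, as in \cite{bzz}.
With stretched exponential tails, two such families fit into $\Z$.
\begin{thm}
For every $\beta\in(0,1)$ there is a stationary ergodic environment with $\omega_0(\pm1)\geq\frac13$ and $\sum_ze^{|z|^\beta}\omega_0(z)\leq4$ such that, almost surely,
$$
P_0(X_t\rightarrow+\infty)>0\quad\text{and}\quad P_0(X_t\rightarrow-\infty)>0.
$$
\end{thm}
\begin{proof}
Fix $\beta'\in(\beta,1)$.
Choose primes $D_k\in(2^k,2^{k+1})$ and set
$$
L_k=\lceil2^{\beta'k}\rceil,\qquad q_k=\tfrac13\exp(-2^{(k+3)\beta}).
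$$
Only levels $k\geq k_0$ are used, where $k_0$ is so large that $2L_k<D_k$ for all of them.
Let $\mathcal C_k$ be independent uniformly chosen cosets of $D_k\Z$.
Their joint law is stationary, and it is ergodic because the primes are distinct.
A \textit{trap} of level $k$ is an interval $[c-L_k,c+L_k]$ with centre $c\in\mathcal C_k$.
Its \textit{target} is the nearest point of $\mathcal C_{k+2}$ at distance at least $2$ from $c$, to the right if $k$ is even and to the left if $k$ is odd.
The distance from centre to target is at most $2^{k+3}$.

Since $\sum_kL_k/D_k<\infty$, each site lies in only finitely many traps.
From a site in no trap, the walk steps by $\pm1$ with equal probabilities.
At any other site, use the trap of highest level $k$ that contains it.
Away from its centre, the walk takes a unit step towards the centre with probability $\frac23$ and a unit step away with probability $\frac13$.
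From the centre it jumps to the target with probability $q_k$, and otherwise steps by $\pm1$ with equal probabilities.
This environment satisfies the stated bounds.

Call a trap intact if it meets no trap of higher level.
From the centre of an intact trap of level $k$, the gambler's ruin formula bounds by $2^{-L_k}$ the probability of leaving the trap by unit steps before returning.
So the walk leaves the trap before making the jump to the target with probability at most $2^{-L_k}/q_k$.
This is summable in $k$, because $\beta'>\beta$.

Fix an even $k_1\geq k_0$, let $c_{k_1}$ be the least nonnegative point of $\mathcal C_{k_1}$, and let $c_{k+2}$ be the target of the level $k$ trap centred at $c_k$.
The point $c_k$ is independent of the cosets of higher level.
Its trap therefore fails to be intact with probability at most $\sum_{j>k}5L_j/D_j=O(2^{-(1-\beta')k})$.
Also $c_k-c_{k-2}$ is uniform on $D_k$ positive values, so it is at most $L_k$ with probability at most $L_k/D_k$.
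By the Borel--Cantelli lemma, for all large even $k$ the trap at $c_k$ is intact and lies to the right of $c_{k-2}$.

Started at $c_k$ with $k$ large, the walk thus has positive probability of passing through these traps in order, leaving each only by the jump to its target.
In that case $X_t\rightarrow+\infty$.
By irreducibility $P_0(X_t\rightarrow+\infty)>0$, and the odd levels give $P_0(X_t\rightarrow-\infty)>0$.
\end{proof}
\end{document}
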